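\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section} \numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\begin{document}

\title[A short construction of Baker--Akhiezer functions]
{A Short Construction of Baker--Akhiezer Functions for Macdonald Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chalykh's theorem on the existence of
Baker--Akhiezer eigenfunctions for the Macdonald operators at $t=q^{-m}$,
including his explicit formula. The Newton polytope of an eigenfunction is
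read off from its eigenvalue, so existence and uniqueness both follow from
diagonalizing a triangular matrix. We also reprove bispectral duality and
algebraic integrability. The arguments apply to every reduced irreducible
root system, all nonnegative integer multiplicities, and every $q$ that is
not a root of unity.
\end{abstract}

\maketitle

\section{Introduction}

The difference operators of Macdonald \cite{M} depend on a root system $R$
and on parameters $q,t$. Chalykh \cite{C} showed that for $t=q^{-m}$, with
$m$ a nonnegative integer multiplicity function, they have an elementary
eigenfunction $\psi(x,z)$ with an arbitrary spectral parameter $x$. This
\emph{Baker--Akhiezer function} is the product of $q^{2(x,z)}$ and a Laurent
polynomial with a prescribed Newton polytope $\N$, and it satisfies certain
linear conditions, which we call quasi-invariance. In higher rank these
conditions are overdetermined. The central result of \cite{C}, Theorem 3.7
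there, says that they nevertheless have a solution and gives a closed formula
for it. The purpose of this paper is to prove that theorem more simply.

The subject began with the work of Chalykh and Veselov \cite{CV} on
Calogero--Moser operators, and the closed formula descends from one of Berest
\cite{Be}. In type $A$ the function $\psi$ was constructed by Etingof and
Styrkas \cite{ES} using quantum groups. In that type it can also be obtained
from the series of Noumi and Shiraishi \cite{NS} (see \cite{MMP}), or by
iterated residues, as shown by Halln\"as \cite{Hn}. For general root systems,
Letzter and Stokman \cite{LS} and Stokman \cite{St} identified $\psi$ with a
Harish-Chandra series, and \cite{St} recovers its duality through quantum
Knizhnik--Zamolodchikov equations. For the existence of $\psi$, that is, for
the termination of the series, these papers rely on Chalykh's construction,
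as does \cite{CE}. The original proof is thus the simplest one we know that
covers all root systems, and it is the closest to ours.

That proof starts from two facts: a Macdonald operator $D$ preserves
quasi-invariance, and it acts triangularly on exponentials. The remaining
work is to control Newton polytopes. A determinant estimate bounds from below
the length of each root string in a quasi-invariant function. A lemma on
Minkowski summands of convex bodies turns this into a lower bound for its
polytope. Finally, the polytope of an initial function is reduced, one vertex
at a time, until it reaches that bound.

We keep the two starting facts and the initial function, all of which come
from \cite{C}. We prove the two facts here, the first by a single parity
argument. The three remaining steps are replaced by one observation. The
eigenvalue of an eigenfunction can be computed at any vertex of its Newton
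polytope, and the answers must agree. This forces the polytope to be a
translate of $\N$. Hence \emph{every} quasi-invariant eigenfunction is a
Baker--Akhiezer function up to a shift of $x$, and eigenfunctions exist by
linear algebra. The same observation gives uniqueness, as well as the basis
needed for algebraic integrability. Diagonalizing a triangular operator is
Macdonald's own method, and finite-dimensional spaces of quasi-invariant
functions are used to find eigenfunctions in the elliptic setting of
\cite{CEO}. What we add is the comparison of the vertices.

For duality we follow \cite{C} in reducing the question to the edges of $\N$.
We carry out the reduction differently, by comparing Laurent expansions in
$x$, so that the determinant estimate and the Minkowski lemma are not needed
there either. No result of \cite{C} is assumed. The separate theorems of
\cite[Sections 6, 7]{C}, on $BC_n$ and on a deformed root system, are not
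considered here.

Section 2 establishes the two properties of $D$. Section 3 contains the proof
of the main result, Theorem \ref{main}. Duality and algebraic integrability
are deduced in Sections 4 and 5.

\section{Macdonald operators with integer parameters}

\subsection{Notations}
Let $R$ be a reduced irreducible root system spanning a Euclidean space $V$
of dimension $n$. We write $R_+$ for the positive roots, $W$ for the Weyl
group, $Q\subseteq P$ for the root and weight lattices, and
$Q^\vee\subseteq P^\vee$ for the coroot and coweight lattices. Fix
$W$-invariant integers $m_\alpha\ge0$, and let $L\subseteq Q^\vee$ be
generated by the coroots $\alpha^\vee$ with $m_\alpha>0$. Fix
$q\in\mathbb C^\times$, not a root of unity, and a value of $\log q$. Put
$[a]=q^a-q^{-a}$.

For $v\in V$ we call $(v,\nu)$ the \emph{$v$-height} of $\nu$, and set
\[
R_v=\{\alpha\in R\mid(\alpha,v)>0\},\qquad
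\rho_v=\frac12\sum_{\alpha\in R_v}m_\alpha\alpha,\qquad
\rho^\vee_v=\frac12\sum_{\alpha\in R_v}m_\alpha\alpha^\vee .
\]
The subscript is dropped when $R_v=R_+$. We call $v$ \emph{generic} if the
$v$-height is injective on $P$ and on $P^\vee$. Such $v$ are dense, and for
them $\rho_v^\vee\in W\rho^\vee\subseteq\rho^\vee+L\subseteq P^\vee$. On the
polytope
\[
\N=\Big\{\sum_{\alpha\in R_+}l_\alpha\alpha^\vee\ \Big|\
-\tfrac12m_\alpha\le l_\alpha\le\tfrac12m_\alpha\Big\}
\]
the $v$-height ranges between $\pm h(v)$, where $h(v)=(v,\rho_v^\vee)$. For
generic $v$ the unique highest point of $\N$ is $\rho_v^\vee$.

The variables $x,z$ range over $V\otimes\mathbb C$. A \emph{polynomial} in
$x$ is a finite linear combination of the $q^{2(\mu,x)}$ with $\mu\in P$. A
polynomial in $z$ is a finite linear combination of the $q^{2(\nu,z)}$ with
$\nu\in P^\vee$. Let $K$ be the field of fractions of the polynomials in $x$.
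A \emph{quasipolynomial} is a finite sum
\[
f(x,z)=q^{2(x,z)}\sum_{\nu\in P^\vee}f_\nu(x)\,q^{2(\nu,z)},\qquad f_\nu\in K.
\]
Its \emph{exponents} are the $\nu$ with $f_\nu\ne0$, and its \emph{support}
$\supp f$ is their convex hull. We use the same words for polynomials.

\subsection{Macdonald operators}
Let $\omega\in P$ be a nonzero minuscule or quasiminuscule weight. Thus for
$\tau\in W\omega$ and $\alpha\in R$ we have $|(\alpha^\vee,\tau)|\le1$ unless
$\tau=\pm\alpha$. Put
\[
\m(x)=\m_\omega(x)=\sum_{\tau\in W\omega}q^{2(\tau,x)} .
\]
Since $W\omega$ spans $V$ and $q$ is not a root of unity,
\begin{equation}\label{distinct}
\text{the elements $\m(x+\nu)\in K$, $\nu\in P^\vee$, are pairwise distinct.}
\end{equation}
Let $T^\tau$ be the shift $z\mapsto z+\tau$. The Macdonald operator for
$R^\vee$ with $t_\alpha=q^{-m_\alpha}$ is
\begin{equation}\label{D}
\begin{gathered}
D=D_z^\omega=\sum_{\tau\in W\omega}a_\tau(z)(T^\tau-1)+\m(-\rho^\vee),\\
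a_\tau(z)=\prod_{\alpha\in R}\ \prod_{0\le i<(\alpha^\vee,\tau)}
\frac{[(\alpha^\vee,z)+i-m_\alpha]}{[(\alpha^\vee,z)+i]} .
\end{gathered}
\end{equation}
It is $K$-linear and $W$-invariant.

\subsection{Quasi-invariants}
A function $f$ of $z$ is \emph{quasi-invariant} if for all $\alpha\in R$ and
$j=1,\dots,m_\alpha$
\begin{equation}\label{qi}
f(z)=f(z-j\alpha)\qquad\text{whenever}\quad q^{2(\alpha^\vee,z)}=q^{2j}.
\end{equation}
Equivalently, $f(z+\frac12j\alpha)=f(z-\frac12j\alpha)$ whenever
$q^{2(\alpha^\vee,z)}=1$. Let $M$ be the $K$-vector space of quasi-invariant
quasipolynomials. It is stable under shifts of $x$ by $P^\vee$. It is
nonzero, because both sides of \eqref{qi} vanish for the function
\begin{equation}\label{phi}
\phi=q^{2(x+\rho^\vee,z)}\prod_{\alpha\in R_+}\prod_{j=1}^{m_\alpha}
[(\alpha^\vee,z)+j]\,[(\alpha^\vee,z)-j].
\end{equation}

\begin{prop}\label{inv}
$D(M)\subseteq M$.
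\end{prop}

\begin{proof}
Let $f\in M$. After clearing denominators in $x$, we may assume that $f$ is
entire. Fix a root $\alpha$ with $m=m_\alpha\ge1$ and a number $c$ with
$q^{2c}=1$. Put $u=(\alpha^\vee,z)-c$, and let
$s\colon z\mapsto s_\alpha z+c\alpha$ be the reflection in the hyperplane
$u=0$. The $a_\tau$ are invariant under translation by $c\alpha$. Hence $s$
exchanges the terms of $D$ indexed by $\tau$ and $s_\alpha\tau$, and commutes
with $D$.

Write $f=f_++f_-$ with $f_\pm\circ s=\pm f_\pm$. Quasi-invariance means that,
for every choice of $\alpha$ and $c$, the odd part $f_-$ vanishes on the
hyperplanes
\[
H_j:\ u=j,\qquad j\in\mathbb Z,\quad |j|\le m .
\]
All poles of the $a_\tau$ lie on such hyperplanes, and a quotient of
polynomials that has no poles is a polynomial. So it suffices to show that
$Df_+$ is regular and $Df_-$ is zero at a general point of each $H_j$.

By the symmetry $s$, we need only inspect the terms $a_\tau(T^\tau-1)f_\pm$
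with $k=(\alpha^\vee,\tau)\ge0$. Up to a factor that is regular at general
points of the $H_j$, the coefficient $a_\tau$ is
\begin{equation}\label{local}
\prod_{0\le i<k}\frac{[u+i-m]}{[u+i]} .
\end{equation}
Among the $H_j$, the denominator can vanish only on $H_0$ and, if
$\tau=\alpha$, on $H_{-1}$. These zeros are simple. Note also that under the
reflection $u\mapsto-2-u$ in $H_{-1}$ the function $(T^\alpha-1)f_+$ is odd
and $(T^\alpha-1)f_-$ is even.

For $f_+$, the pole on $H_{-1}$ therefore cancels. On $H_0$ the function
$Df_+$ has at most a simple pole, and so has none, being even.

For $f_-$, fix $j$. If $j+k>m$, the numerator of \eqref{local} vanishes on
$H_j$. If $j+k\le m$, then $(T^\tau-1)f_-$ vanishes on $H_j$. The latter case
includes $\tau=\alpha$, $j=-1$, where the zero is at least double by
evenness. Thus each term vanishes on $H_j$ for $j\ne0$ and is regular on
$H_0$. Finally, $Df_-$ vanishes on $H_0$ because it is odd.
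\end{proof}

\begin{lemma}\label{lead}
Let $v$ be generic, and let $\lambda$ be the highest exponent of a nonzero
$f\in M$. Then $Df$ has no exponent higher than $\lambda$, and
\[
(Df)_\lambda=\m(x+\lambda-\rho_v^\vee)\,f_\lambda .
\]
In particular, $\supp Df\subseteq\supp f$. Moreover, every exponent of $Df$
is congruent modulo $L$ to an exponent of $f$.
\end{lemma}

\begin{proof}
Expand $a_\tau$ as a power series in the $q^{-2(\alpha^\vee,z)}$ with
$\alpha\in R_v$ and $m_\alpha>0$. A factor in \eqref{D} has constant term
$q^{-m_\alpha}$ if $\alpha\in R_v$, and $q^{m_\alpha}$ otherwise. So $a_\tau$
has constant term $q^{-2(\tau,\rho_v^\vee)}$. The sum of these constants is
$\m(-\rho_v^\vee)=\m(-\rho^\vee)$. Hence, for every $\nu$,
\[
Dq^{2(x+\nu,z)}=\m(x+\nu-\rho_v^\vee)\,q^{2(x+\nu,z)}+\dots,
\]
where the omitted exponents lie in $\nu+L$ and are lower than $\nu$. The
lemma follows, the inclusion of supports by the density of generic $v$.
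\end{proof}

\section{Baker--Akhiezer functions}

\subsection{Existence and uniqueness}
For a convex polytope $\Omega$, put
$M(\Omega)=\{f\in M\mid\supp f\subseteq\Omega\}$.

\begin{definition}
A \textbf{Baker--Akhiezer (BA) function} for $\{R,m\}$ is a nonzero element
of $M(\N)$.
\end{definition}

\begin{prop}\label{basis}
There is $\psi\in M$ with $\supp\psi=\N$ and $D\psi=\m(x)\psi$. For every
convex polytope $\Omega$, the functions
\[
\psi(x+\nu,z),\qquad \nu\in P^\vee,\quad \nu+\N\subseteq\Omega,
\]
form a basis of $M(\Omega)$. In particular, a BA function exists and is
unique up to a factor from $K$.
\end{prop}

\begin{proof}
The space $M(\Omega)$ is finite-dimensional and $D$-stable. Fix a generic $v$
and choose a basis whose members have distinct highest exponents. By Lemma
\ref{lead} and \eqref{distinct}, the matrix of $D$ is triangular with
distinct diagonal entries. So $D$ is diagonalizable on $M(\Omega)$, with
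simple spectrum.

Let $f$ be an eigenvector. Now let $v$ run over \emph{all} generic vectors,
and let $\lambda_v$ be the corresponding highest exponent of $f$. By Lemma
\ref{lead}, the eigenvalue equals $\m(x+\lambda_v-\rho_v^\vee)$ for each $v$.
By \eqref{distinct}, the vector $\nu=\lambda_v-\rho_v^\vee$ does not depend
on $v$. Thus $\supp f$ and $\nu+\N$ have the same highest point in every
generic direction, and so
\begin{equation}\label{key}
\supp f=\nu+\N,\qquad Df=\m(x+\nu)f .
\end{equation}

Since $M\ne0$, some $M(\Omega)$ contains an eigenvector $f$. With $\nu$ as in
\eqref{key}, put $\psi(x,z)=f(x-\nu,z)$. Then for every $\nu\in P^\vee$ the
function $\psi(x+\nu,z)$ satisfies \eqref{key}. As the spectrum is simple,
each eigenvector in each $M(\Omega)$ is a multiple of one of these functions.
\end{proof}

\begin{remark}
The conditions \eqref{qi} form a linear system over $K$ for the coefficients
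$\psi_\nu$. Its rank is unchanged by extending $K$, or by substituting a
general value of $x$. So uniqueness does not depend on our convention that
the coefficients are rational. By uniqueness, the same $\psi$ is an
eigenfunction of $D^\omega_z$ for every $\omega$.
\end{remark}

\subsection{The explicit formula}
Chalykh's formula now becomes a spectral projection. It involves the set
\[
\Lambda=\Big\{\sum_{\alpha\in R_+}l_\alpha\alpha^\vee\ \Big|\
l_\alpha=0,1,\dots,m_\alpha\Big\}.
\]
The following standard fact is needed only to identify this index set.

\begin{lemma}\label{points}
$L\cap(\rho^\vee+\N)\subseteq\Lambda$.
\end{lemma}

\begin{proof}
Let $S$ be the root system $\{\alpha^\vee\mid m_\alpha>0\}$, which we may
assume nonempty. Write a point of the intersection as
$\sum_{\alpha^\vee\in S_+}(k_\alpha+r_\alpha)\alpha^\vee$, with integers
$0\le k_\alpha<m_\alpha$ and reals $0\le r_\alpha\le1$. It suffices to show
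that $\sum r_\alpha\alpha^\vee\in L$ is a sum of distinct elements of $S_+$.
Let $\varrho$ be the half-sum of $S_+$. By Weyl's formula, the irreducible
module of highest weight $\varrho$ for the semisimple Lie algebra with root
system $S$ has character $e^{-\varrho}\prod_{\beta\in S_+}(1+e^\beta)$ (cf.\
\cite{Kos}). Every point of $\varrho+L$ in the convex hull of its weights is
a weight \cite[Theorem 10.1]{Ha}. Apply this to
$-\varrho+\sum r_\alpha\alpha^\vee$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.7]{C}}]\label{main}
With $D$ and $\phi$ given by \eqref{D} and \eqref{phi}, put
\begin{equation}\label{formula}
\psi=\prod_{\nu\in\Lambda\setminus\{0\}}\big(D-\m(x+\nu)\big)\,\phi .
\end{equation}
Then

\noindent{\rm(i)} $\psi$ is a quasipolynomial with support $\N$ and with
exponents in $\rho^\vee+L$;

\noindent{\rm(ii)}
$\psi_{-\rho^\vee}=\prod_{\nu\in\Lambda\setminus\{0\}}\big(\m(x)-\m(x+\nu)\big)\ne0$;

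\noindent{\rm(iii)} $\psi$ is a BA function for $\{R,m\}$;

\noindent{\rm(iv)} $D\psi=\m(x)\psi$.
\end{theorem}

\begin{proof}
We have $[u+j][u-j]=q^{2u}+q^{-2u}-q^{2j}-q^{-2j}$. Hence $\phi$ has support
$\rho^\vee+2\N$, its exponents lie in $\rho^\vee+L$, and
$\phi_{-\rho^\vee}=1$. By Proposition \ref{basis}, $\phi$ is a sum of
eigenvectors $\phi^{(\nu)}$ satisfying \eqref{key}, where
$\nu+\N\subseteq\rho^\vee+2\N$. Comparing maximal heights, we get
$\nu\in\rho^\vee+\N$. Each $\phi^{(\nu)}$ is obtained from $\phi$ by applying
a polynomial in $D$. So its exponents, among them $\nu+\rho^\vee$, lie in
$\rho^\vee+L$. Thus $\nu\in\Lambda$ by Lemma \ref{points}, and the product in
\eqref{formula} annihilates every component except $\phi^{(0)}$.

It remains to prove (ii). For generic $v$ with $R_v=-R_+$, the highest
exponent of $\phi$ is $-\rho^\vee=\rho_v^\vee$. By Lemma \ref{lead}, each
factor $D-\m(x+\nu)$ multiplies the corresponding coefficient by
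$\m(x)-\m(x+\nu)$, which is nonzero by \eqref{distinct}.
\end{proof}

\section{Bispectral duality}

\subsection{Normalization and edge coefficients}
For $v\in V$ put
\[
\Delta_v(x)=\prod_{\alpha\in R_v}\prod_{j=1}^{m_\alpha}[j-(\alpha,x)],\qquad
\Delta^\vee_v(z)=\prod_{\alpha\in R_v}\prod_{j=1}^{m_\alpha}[j-(\alpha^\vee,z)],
\]
again dropping the subscript when $R_v=R_+$. From now on $\psi$ is the
\textbf{normalized} BA function, for which $\psi_{\rho^\vee}=\Delta(x)$.

Let $v$ be orthogonal to $\pm\alpha$ and to no other root, so that $R_v$ is
$s_\alpha$-invariant. Write $m=m_\alpha$, $y=(\alpha,x)$ and
$\nu_k=\rho_v^\vee+(\frac m2-k)\alpha^\vee$. The points of $\N$ of height
$h(v)$ form the segment $[\nu_0,\nu_m]$. By Theorem \ref{main}(i), the
exponents of $\psi$ on this segment are among $\nu_0,\dots,\nu_m$. With
$[k]!=[1]\cdots[k]$, set
\[
c_k(y)=\frac{[m]!}{[k]!\,[m-k]!}\prod_{i=k+1}^m[i-y]\prod_{i=m-k+1}^m[i+y]
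\qquad(0\le k\le m),
\]
and $c_k=0$ for other integers $k$. For integers $|j|\le m$ we have
\begin{equation}\label{sym}
c_k(j)=\frac{[m]!\,[m-j]!\,[m+j]!}{[k]!\,[m-k]!\,[k-j]!\,[m-k+j]!}=c_{k-j}(-j),
\end{equation}
where $1/[l]!=0$ for $l<0$. (For an equivalent rank-one identity, see
Koornwinder \cite{Ko}.)

\begin{lemma}\label{edge}
In this situation $\psi_{\nu_k}=\Delta_v(x)\,c_k(y)$. In particular, the
coefficients of $\psi$ at the vertices and on the edges of $\N$ are
polynomials in $x$, with exponents in $\rho+Q$.
\end{lemma}

\begin{proof}
Put $y_k=(\alpha,x+\nu_k)=y+m-2k$ and $t_k=q^{y_k}+q^{-y_k}$. Restrict
$\psi(x,z+\frac12j\alpha)-\psi(x,z-\frac12j\alpha)$ to the hyperplane
$(\alpha^\vee,z)=0$ and collect the terms of height $h(v)$. This gives
$\sum_k\psi_{\nu_k}[jy_k]=0$ for $j=1,\dots,m$. As $[ja]/[a]$ is a monic
polynomial of degree $j-1$ in $q^a+q^{-a}$, these equations say that
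$\sum_k\psi_{\nu_k}[y_k]\,t_k^i=0$ for $0\le i<m$. We have
$t_k-t_l=[l-k][y+m-k-l]$. So, by Lagrange interpolation, $\psi_{\nu_k}$ is
inversely proportional to
\[
[y_k]\prod_{l\ne k}(t_k-t_l)=(-1)^k[k]!\,[m-k]!\prod_{i=-k}^{m-k}[y+i].
\]
That is, $\psi_{\nu_k}=\gamma\,\Delta_vc_k$ with $\gamma$ independent of $k$.

For $v_\pm=v\pm\varepsilon\alpha$ with small $\varepsilon>0$, we have
$\nu_0=\rho^\vee_{v_+}$ and $\Delta_vc_0=\Delta_{v_+}$, while
$\nu_m=\rho^\vee_{v_-}$ and $\Delta_vc_m=\Delta_{v_-}$. So the ratio
$\psi_{\rho^\vee_{v'}}/\Delta_{v'}$ takes the same value $\gamma$ for $v'$ in
the two Weyl chambers adjacent to $v$. This ratio is $1$ in the positive
chamber, hence in all chambers.
\end{proof}

\subsection{Expansions in $x$}
Let $M_0\subset M$ consist of the elements whose coefficients are polynomials
in $x$. An element $F\in M_0$ can be multiplied by any formal sum
$\epsilon=\sum_{\mu\in P}\epsilon_\mu q^{2(\mu,x)}$ with
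$\epsilon_\mu\in\mathbb C$, finite or not. The result has the form
\begin{equation}\label{expand}
\epsilon F=q^{2(x,z)}\sum_{\mu\in P}p_\mu(z)\,q^{2(\mu,x)}
\end{equation}
with polynomials $p_\mu$. The $\mu$ with $p_\mu\ne0$ are its
\emph{$x$-exponents}. The next lemma is a difference analogue of the
leading-term argument for rational BA functions \cite{CV,CFV}.

\begin{lemma}\label{div}
Let $v\in V$ be arbitrary, and let $\mu$ be an $x$-exponent of $\epsilon F$
of maximal $v$-height. Then $p_\mu$ is divisible by $\Delta_v^\vee$, up to an
exponential factor. In particular, $p_\mu$ has two exponents whose heights
differ by at least $2h(v)$, provided $h(v)>0$.
\end{lemma}

\begin{proof}
For $\epsilon=1$, condition \eqref{qi} reads
$p_\mu(z)=p_{\mu+j\alpha}(z-j\alpha)$ on $q^{2(\alpha^\vee,z)}=q^{2j}$, for
all $\mu$. These relations are preserved on multiplying by $\epsilon$. If
$\mu$ has maximal height and $\alpha\in R_v$, the right-hand side is zero. So
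$p_\mu$ vanishes on all the zero hyperplanes of $\Delta_v^\vee$, and these
zeros are simple. The last claim holds because supports add under
multiplication.
\end{proof}

\begin{lemma}\label{denom}
Let $f\in M$, and let $g\ne0$ be a polynomial in $x$ with $gf\in M_0$.
Suppose that the following holds for every $v$ that is orthogonal to an edge
of $\supp g$ and to at most one pair of roots: the exponents of $f$ satisfy
$|(v,\nu)|\le h(v)$, and $f_\nu$ is a polynomial whenever $(v,\nu)=h(v)$.
Then $f\in M_0$.
\end{lemma}

\begin{proof}
Put $F=gf$. For a vertex $a$ of $\supp g$, write
$g=g_aq^{2(a,x)}(1-r)$ and expand $1/g$ as
$\epsilon_a=g_a^{-1}q^{-2(a,x)}\sum_{k\ge0}r^k$. If $a$ has maximal
$v$-height in $\supp g$, then the heights of the $x$-exponents of
$\epsilon_aF$ take only finitely many values above any given number.

Let $[a,b]$ be an edge of $\supp g$. The $v$ for which both $a$ and $b$ have
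maximal height form a cone of dimension $n-1$. So we can choose such a $v$
orthogonal to at most one pair of roots. Consider
$\Phi=(\epsilon_a-\epsilon_b)F$. If $f_\nu$ is a polynomial, then
$(\epsilon_a-\epsilon_b)gf_\nu=0$. Hence all exponents of $\Phi$ in $z$
satisfy $-h(v)\le(v,\nu)<h(v)$. If $\Phi$ were nonzero, we would have
$h(v)>0$, and an $x$-exponent of maximal height would contradict Lemma
\ref{div}. So $\epsilon_aF=\epsilon_bF$.

The edge graph of a polytope is connected, so $\epsilon_aF$ does not depend
on $a$. Its $x$-exponents are then bounded above in every direction, and
there are only finitely many of them. Thus $f=\epsilon_aF\in M_0$.
\end{proof}

\subsection{Duality}

\begin{theorem}[{\cite[Theorem 4.7]{C}}]\label{dual}
Let $\psi$ and $\psi^\vee$ be the normalized BA functions for $R$ and
$R^\vee$, with $m_{\alpha^\vee}=m_\alpha$. Then $\psi(x,z)=\psi^\vee(z,x)$.
\end{theorem}

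\begin{proof}
Lemmas \ref{edge} and \ref{denom}, with $g$ any common denominator, give
$\psi\in M_0$. By uniqueness for $R^\vee$, it remains to check the support,
the normalization and the quasi-invariance of $\psi$ as a function of $x$.

Expand $\psi$ as in \eqref{expand} with $\epsilon=1$, and let $\mu$ be its
highest $x$-exponent for a generic $v$. Since
$\supp p_\mu\subseteq\N=\supp\Delta_v^\vee$, Lemma \ref{div} gives
$p_\mu=\kappa\Delta_v^\vee$ with $\kappa\in\mathbb C^\times$. So $p_\mu$
contains $q^{2(\rho^\vee,z)}$. Therefore $\mu$ is the highest exponent of
$\psi_{\rho^\vee}=\Delta$, namely $\rho_v$. It follows that the support of
$\psi$ in $x$ is the analogue of $\N$ for $R^\vee$. When $R_v=R_+$, the
highest coefficients of $\Delta$ and $\Delta^\vee$ are equal, so $\kappa=1$
and $p_\rho=\Delta^\vee$. This is the required normalization.

Now fix $\alpha\in R$ and $1\le j\le m_\alpha$. We must show that
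$F=\psi(x,z)-\psi(x-j\alpha^\vee,z)$ is divisible by
$g=q^{2(\alpha,x)}-q^{2j}$. We apply Lemma \ref{denom} to $F/g$. Let $v$ be
orthogonal to $\pm\alpha$ and to no other root. The exponents of $F$ satisfy
$|(v,\nu)|\le h(v)$. Those of height $h(v)$ are among the $\nu_k$,
$k\in\mathbb Z$, and
\[
F_{\nu_k}=\Delta_v(x)\,c_k(y)-\Delta_v(x-j\alpha^\vee)\,c_{k-j}(y-2j).
\]
On the hyperplane $y=j$ we have $x-j\alpha^\vee=s_\alpha x$. As $\Delta_v$ is
$s_\alpha$-invariant, $F_{\nu_k}$ vanishes there by \eqref{sym}. Group the
terms of $F_{\nu_k}$ by their exponents modulo $\mathbb R\alpha$. Each group
vanishes on $y=j$ separately. Since the exponents lie in $\rho+Q$ and
$Q\cap\mathbb R\alpha=\mathbb Z\alpha$, each group is a monomial times a
Laurent polynomial in $q^{2y}$. So $g$ divides $F_{\nu_k}$, and Lemma
\ref{denom} gives $F/g\in M_0$.
\end{proof}

Let $\pi$ be a nonzero minuscule or quasiminuscule coweight. Let $D_x^\pi$ be
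the operator \eqref{D} with $R$ and $R^\vee$ exchanged, acting in $x$.
Applying Theorem \ref{main} to both root systems, we obtain the following.

\begin{cor}\label{bisp}
$D_z^\omega\psi=\m_\omega(x)\psi$ and $D_x^\pi\psi=\m_\pi(z)\psi$.
\end{cor}

\section{Algebraic integrability}

Let $\mathfrak R^\vee$ be the ring of quasi-invariant polynomials in $z$. It
contains the $W$-invariant polynomials, since these are even under each
reflection $s$ from the proof of Proposition \ref{inv}.

\begin{theorem}[{\cite[Theorem 5.1]{C}}]
For every $f\in\mathfrak R^\vee$ there is a unique difference operator $D_f$
in $x$, with shifts in $P^\vee$ and coefficients in $K$, such that
$D_f\psi=f(z)\psi$. The map $f\mapsto D_f$ is an injective ring homomorphism,
so the $D_f$ commute. It sends $\m_\pi$ to the Macdonald operator $D_x^\pi$.
\end{theorem}

\begin{proof}
The product $f(z)\psi$ lies in $M$. By Proposition \ref{basis}, it is
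uniquely a finite sum $\sum_\nu d_\nu(x)\psi(x+\nu,z)$, and this defines
$D_f$. Clearly $D_f=0$ only for $f=0$. Since $D_fD_g\psi=f(z)g(z)\psi$,
uniqueness gives $D_fD_g=D_{fg}$. In the same way, Corollary \ref{bisp} gives
$D_{\m_\pi}=D_x^\pi$.
\end{proof}

\begin{remark}
The case $t_\alpha=q^{m_\alpha+1}$ follows by the usual gauge transformation,
which can be checked as follows. Let
$\delta(z)=\prod_{\alpha\in R_+}\prod_{|j|\le m_\alpha}[(\alpha^\vee,z)+j]$.
The proofs of Proposition \ref{inv} and Lemma \ref{lead}, with $x=0$, show
that $D\delta$ is a quasi-invariant, $W$-anti-invariant polynomial supported
in $\supp\delta$. It is therefore a constant multiple of $\delta$, and the
constant is $\m\big(\frac12\sum_{\alpha\in R_+}(m_\alpha+1)\alpha^\vee\big)$.
Also, multiplying $a_\tau$ by $\delta(z+\tau)/\delta(z)$ replaces each
$m_\alpha$ by $-1-m_\alpha$. Hence $\delta^{-1}\circ D\circ\delta$ is the
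Macdonald operator with $t_\alpha=q^{m_\alpha+1}$, and likewise for
$D_x^\pi$.
\end{remark}

\end{document}
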